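# Norm preserving extensions of holomorphic functions from subvarieties of bounded symmetric domains

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

By a theorem of H. Cartan, every holomorphic function on a subvariety of a domain of holomorphy extends to the whole domain. The theorem gives no control of the size of the extension. Asking that the supremum norm be preserved puts severe restrictions on the subvariety, and these restrictions are our subject.

Let $\Omega$ be a bounded convex domain and $V\subseteq\Omega$. Write $\|p\|_V=\sup_V|p|$, and let $V^\wedge$ be the polynomial hull of the closure $V^-$. The set $V$ is *relatively polynomially convex* if $V^\wedge\cap\Omega=V$. It is a *retract* if some holomorphic map $r:\Omega\to V$ is the identity on $V$.

**Definition 1.1.** The set $V$ has the *polynomial extension property* if every polynomial $p$ agrees on $V$ with some $g\in H^\infty(\Omega)$ satisfying $\|g\|_\Omega\le\|p\|_V$. It has the *$N$ point property* if, for every $p$ and every $N$ points of $V$, some $g$ satisfying this bound agrees with $p$ at those points.

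A retract has all these properties, with $g=p\circ r$. Agler and McCarthy [AM] proved a converse.

**Theorem 1.2 (Agler–McCarthy).** *A nonempty relatively polynomially convex subset of $\mathbb D^2$ with the polynomial extension property is a retract.*

Kosiński and McCarthy [KM1] proved the same for the ball, and for strictly convex and strongly linearly convex domains in $\mathbb C^2$. It fails in the symmetrized bidisk [ALY]. It also fails in the tridisk: the surface
$$\mathcal K=\{(x,y,z)\in\mathbb D^3:\ x+y+z=xy+yz+zx\},$$
studied in [KZ2] and [KM2], has recently been shown to have the extension property [KM4, Theorem 1.1].

The ball, the bidisk and the tridisk are bounded symmetric domains of ranks one, two and three. We shall show that the rank decides the matter. Bounded symmetric domains will always be taken in their circled convex realization.

**Theorem 1.3.** *Let $\Omega$ be a bounded symmetric domain. Every nonempty relatively polynomially convex subset of $\Omega$ with the polynomial extension property is a retract if and only if $\Omega$ has rank at most two.*

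The negative half follows quickly from [KM4], and the work lies in rank two. The domains of rank two are

- the products of two balls;
- the Lie balls $L_n$, $n\ge3$;
- the unit balls of the $2\times n$ matrices, $n\ge 3$, and of the skew $5\times5$ matrices;
- the exceptional domain of dimension 16.

Each is the unit ball of a Jordan triple $E$. For a subtriple $F$, let $F^\perp$ denote its annihilator (see Section 2).

**Theorem 1.4.** *Let $\Omega$ have rank two, and let $V\subseteq\Omega$ be nonempty and relatively polynomially convex. The following are equivalent.*

(i) *$V$ has the polynomial extension property.*

(ii) *$V$ is an analytic subvariety with the three point property.*

(iii) *After an automorphism of $\Omega$, $V=\{x+\psi(x):x\in\Omega\cap F\}$ for a subtriple $F$ and a holomorphic map $\psi:\Omega\cap F\to\Omega\cap F^\perp$.*

(iv) *$V$ is a retract.*

For the bidisk, (iii) is the list in [AM]. The retracts of the Lie balls were determined by Ghosh and Zwonek [GZ].

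Following [KZ2], call $V$ a *Carathéodory set* if every holomorphic $f:V\to\mathbb D$ can be matched at any two points by a holomorphic map $\Omega\to\mathbb D$. Such a set has the two point property. Kosiński and McCarthy observe in [KM3] that the known proofs that extension sets are retracts use only two points. They also remark that they know of no Carathéodory set without the extension property. Our last theorem says exactly when a third point is needed.

**Theorem 1.5.** (a) *If $\Omega$ is a product of two balls or a Lie ball, then "three" may be replaced by "two" in Theorem 1.4(ii).*

(b) *Every other bounded symmetric domain of rank two contains a smooth algebraic Carathéodory set without the three point property.*

We retain the convexity hypothesis of [AM], and we do not attempt to list the extension sets in higher rank.

Section 2 collects the algebra. In Section 3 we use two points to find curves in $V$; the idea of balanced disks comes from [AM]. In Section 4 we use three points to find curves with prescribed second order contact. In Sections 5 and 6 these curves are shown to confine $V$ to $F+F^\perp$ for a subtriple $F$. Section 7 completes the classification, and Section 8 contains the example for Theorem 1.5(b).

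## 2. Some facts about Jordan triples of rank two

The facts listed before Lemma 2.5 are standard; see [Lo] and [Ka].

The domain $\Omega$ is the open unit ball, for a norm $\|\cdot\|$, of a finite dimensional positive Hermitian Jordan triple $E$. For matrices the triple product is $\{x,y,z\}=xy^*z+zy^*x$. Put
$$D(x,y)z=\{x,y,z\},\qquad Q(x)y=\tfrac12\{x,y,x\},\qquad B(x,y)=I-D(x,y)+Q(x)Q(y).$$
The Jordan identity is
$$[D(x,y),D(u,v)]=D(\{x,y,u\},v)-D(u,\{y,x,v\}).\tag{2.1}$$
We write $x\perp y$ if $D(x,y)=0$, and put $F^\perp=\{y:x\perp y\text{ for all }x\in F\}$. This is a subtriple. If $x\perp y$, then $\|x+y\|=\max(\|x\|,\|y\|)$.

A *tripotent* is an element with $Q(e)e=e$. Then $E$ is the sum of the eigenspaces $E_j=E_j(e)$, $j=0,1,2$, of $D(e,e)$, with projections $P_j$. One has $\{E_i,E_j,E_k\}\subseteq E_{i-j+k}$, $E_2\perp E_0$, $Q(e)^2=P_2$, and
$$D(Q(e)x,e)=D(e,x)\qquad(x\in E_2).\tag{2.2}$$
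For $\zeta\in\mathbb T$, the map $R_\zeta=\zeta^2P_2+\zeta P_1+P_0$ is a triple automorphism. The tripotent $e\neq0$ is *minimal* if $E_2=\mathbb Ce$, and *maximal* if $E_0=0$. The maximal tripotents are the extreme points of $\Omega^-$.

There is an inner product, with norm $|\cdot|$, for which $D(x,y)^*=D(y,x)$ and minimal tripotents have length one. The operator $D(y,y)$ is positive semidefinite with kernel $y^\perp$. For a tripotent $c$ we have $|\langle z,c\rangle|\le\|z\|\,|c|^2$.

Now let $E$ have rank two. Each $v\ne0$ can be written $\lambda_1e+\lambda_2f$, with minimal tripotents $e\perp f$ and $\|v\|=\lambda_1\ge\lambda_2\ge0$. It has *rank two* if $\lambda_2>0$, and it is *balanced* if $\lambda_1=\lambda_2$. If $v$ is unbalanced, its *top tripotent* $e$ is unique, depends real analytically on $v$, and lies in every subtriple containing $v$. *Unit vector* will mean $\|v\|=1$.

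If $e$ is minimal, then $\|y\|=|y|$ on $E_0$. We put $\ell_e=\langle\cdot,e\rangle$ and
$$\mathcal F_e=\{z\in\Omega^-:\ell_e(z)=1\}=e+(E_0\cap\Omega^-).$$
Automorphisms of $\Omega$ extend holomorphically past $\Omega^-$. They permute the faces $\mathcal F_e$, and they permute the extreme points. Those that fix $0$ are linear. For $p\in\Omega$,
$$\phi_p(z)=p+B(p,p)^{1/2}z^{-p},\qquad\text{where } z^y=B(z,y)^{-1}(z-Q(z)y),\tag{2.3}$$
is an automorphism with inverse $\phi_{-p}$ and derivative $B(p,p)^{1/2}B(z,-p)^{-1}$. It preserves $\Omega\cap F$ for each subtriple $F\ni p$, and $k\phi_pk^{-1}=\phi_{kp}$ for triple automorphisms $k$. Invertible operators $B(x,y)$ preserve rank. Uniformly on $\Omega^-$,
$$\phi_p(z)=z+p-Q(z)p+O(|p|^2).\tag{2.4}$$

For minimal $e$ and $y\in E_0$, define a conjugate linear operator on $E_1$ by
$$C_ya=\{e,a,y\}.$$

**Lemma 2.5.** *Let $e$ be minimal, $0\ne y\in E_0$ and $f=y/|y|$.*

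(a) *$C_f$ is an isometric conjugation on $E_{12}=E_1(e)\cap E_1(f)$, and is zero on $E_{10}=E_1(e)\cap E_0(f)$. These two spaces span $E_1$. In particular, $C_ya=0$ if and only if $a\perp y$.*

(b) *Let $a\in E_1$ have rank two. Then $C_ya\neq0$ and $Q(a)e\ne0$. If $a\in\operatorname{ran}C_y$, then $y\in\mathbb C\,Q(a)e$. If in addition $a$ is balanced, then $C_ya\in\mathbb Ca$.*

(c) *Every subspace of $E_1$ of dimension at least two contains a nonzero unbalanced vector.*

*Proof.* (a) Since $D(e,f)=0$, applying (2.1) to $[D(a,e),D(e,f)]$ gives $D(a,f)=D(e,C_fa)$. Hence $C_f^2=D(f,f)$ on $E_1$. Also $\langle C_fa,b\rangle=\langle f,\{a,e,b\}\rangle$ is symmetric in $a$ and $b$. This gives (a).

(b) The sum $m$ of the two spectral tripotents of $a$ is maximal and lies in $E_1$. So $a^\perp=0$, and $C_ya\ne0$. Since
$$\langle D(m,m)e,e\rangle=\langle D(e,e)m,m\rangle=2,$$
we have $e\in E_2(m)$. As $Q(a)$ is injective on $E_2(m)$, we get $Q(a)e\ne0$. If $a\in E_1(f)$, then $Q(a)e\in E_2(f)=\mathbb Cf$. Finally, (2.2) gives $\{e,m,Q(m)e\}=\{m,e,e\}=m$.

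(c) Otherwise $Q(x)x=\frac12|x|^2x$ on the subspace. Choose tripotents $m,m'$ in it with $\langle m,m'\rangle=0$. Polarization gives $\{m,m,m'\}=m'$, so $m'\in E_1(m)$. Since $e\in E_2(m)$, we get $Q(m')e\in E_0(m)=0$. This contradicts (b). ∎

The manifold of minimal tripotents has tangent space $i\mathbb Re+E_1$ at $e$. For $a\in E_1$, the operator $D(a,e)-D(e,a)$ generates triple automorphisms and sends $\lambda e+y$ to $\lambda a-C_ya$. Consequently, let $z_t=\lambda_te_t+y_t$, where $\lambda_t$, the minimal tripotent $e_t$ and $y_t\in E_0(e_t)$ vary smoothly, and let $a=P_1\dot e$. Then
$$P_1\dot z=\lambda a-C_ya,\qquad \tfrac{d}{dt}(\lambda_te_t)=P_2\dot z+\lambda a.\tag{2.6}$$

## 3. Sets with the two point property are balanced

From here through Lemma 7.4, $\Omega$ has rank two and $V$ is a nonempty relatively polynomially convex subvariety with the two point property.

Functions holomorphic near $\Omega^-$ are uniform limits of polynomials on $\Omega^-$. By normal families they may replace polynomials in Definition 1.1. Hence our hypotheses are invariant under automorphisms of $\Omega$.

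The first lemma is a dual form of the peaking argument in Thomas's appendix to [AM].

**Lemma 3.1.** *Let $\Lambda$ be a linear functional on the functions holomorphic near $\Omega^-$, with $|\Lambda\varphi|\le\|\varphi\|_V$. Suppose $\|G\|_\Omega\le1$ and $\Lambda G=1$. Then there is a probability measure $\mu$, with support $K\subseteq V^-\cap\{|G|=1\}$, such that $\Lambda\varphi=\int\varphi\bar G\,d\mu$.*

*If moreover $\Lambda(G\varphi)=\varphi(q)$ for all $\varphi$, where $q\notin K$, then $q$ is a nonisolated point of $K^\wedge$.*

*Proof.* Represent $\Lambda$ by a measure $\nu$ on $V^-$ of total variation at most one, and put $\mu=G\nu$. Since $\int G\,d\nu=1$, the first assertion follows.

In the second, $\mu$ represents $q$, so $q\in K^\wedge$. If $q$ were isolated, its indicator function would be a uniform limit of polynomials on $K^\wedge$, by the Shilov idempotent theorem. Integrating this function against $\mu$ would give $0=1$. ∎

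**Lemma 3.2.** *Let $0\in V$ and $\|v\|=1$. Assume either that $rv\in V$ with $0<r<1$, or that $r=0$, the point $0$ is regular, and $v$ is tangent to $V$.*

(a) *If $v$ is balanced, then $\mathbb Dv\subseteq V$.*

(b) *If $v$ is unbalanced with top tripotent $e$, then $rv$ is not isolated in $V\cap(\mathbb Ce+E_0)$.*

*Proof.* Let $\omega_r$ be harmonic measure on $\mathbb T$ for $r$, and put $\Lambda\varphi=\int\varphi(\zeta v)\bar\zeta\,d\omega_r$. This equals $(\varphi(rv)-(1-r^2)\varphi(0))/r$ if $r>0$, and $D\varphi(0)v$ if $r=0$. It has norm at most one on $H^\infty(\Omega)$. The two point property therefore gives $|\Lambda\varphi|\le\|\varphi\|_V$; when $r=0$, let the two points coalesce.

Apply Lemma 3.1, with $G=\frac12\langle\cdot,v\rangle$ in (a) and $G=\ell_e$ in (b). In both cases $\Lambda(G\varphi)=\varphi(rv)$.

In (a), $K\subseteq\mathbb Tv$. Proper closed subsets of a circle are polynomially convex, so $K=\mathbb Tv$. In (b), $K^\wedge\subseteq\mathbb Ce+E_0$. Since $K^\wedge\cap\Omega\subseteq V$, both assertions follow. ∎

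**Proposition 3.3.** *$V$ is irreducible.*

*Proof.* Suppose not. Let $W$ be an irreducible component and $V'$ the union of the others. We may assume that $0\in V\setminus W$. No point of $W\setminus V'$ is balanced, for the linear disk through such a point would lie in $V$, hence in $W$.

Take $q\in W\setminus V'$, with top tripotent $e$. By Lemma 3.2(b), $V\cap(\mathbb Ce+E_0)$ has an irreducible component $Y\ni q$ of positive dimension, and $Y\subseteq W$. On the connected dense subset $Y\setminus V'$ we have $|P_0z|\ne|\ell_e(z)|$. Hence $\|z\|=|\ell_e(z)|$ throughout $Y$.

Since $Y$ is closed in $\Omega$ and omits $0$, the function $|\ell_e|$ attains a positive minimum on $Y$. So it is constant, and $Y$ is compact. This is impossible. ∎

Say that $V$ is *flat* at $p\in V$ if $\phi_{-p}(V)$ is the intersection of $\Omega$ with a linear subspace.

**Lemma 3.4.** *If $V$ is flat at every regular point, then after an automorphism $V=\Omega\cap F$ for a subtriple $F$.*

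*Proof.* We may assume that $V=\Omega\cap F$ with $F$ a subspace. Let $p\in V$, $v\in F$ and $w=B(p,p)^{-1/2}v$. Flatness at $p$ gives $\phi_p(\zeta w)\in F$ for small $\zeta$. The coefficient of $\zeta^2$ shows that $B(p,p)^{1/2}Q(w)p\in F$. Replace $p$ by $tp$, divide by $t$, and let $t\to0$. We get $Q(v)p\in F$. ∎

We therefore assume from now on that **$0$ is a regular point at which $V$ is not flat.** Let $T$ be the tangent space at $0$ and $d=\dim T\ge1$. The cone
$$Z=\{v\in T:\mathbb Cv\cap\Omega\subseteq V\}$$
is algebraic, and $Z\ne T$ by Proposition 3.3.

**Definition 3.5.** A vector $v\in T$ is *ordinary* if it is nonzero and unbalanced, and $T\cap E_0(e)=0$ for its top tripotent $e$.

This is an open condition. Every $v\in T\setminus Z$ is ordinary. Indeed, balanced vectors of $T$ lie in $Z$ by Lemma 3.2(a). If $v$ is unbalanced and $0\ne y\in T\cap E_0(e)$, then $v+\zeta y$ is balanced for all $\zeta$ on a circle. So $Z$ contains the whole line $v+\mathbb Cy$.

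Let $v=e+v_0$ be an ordinary unit vector, so $|v_0|<1$. The kernel of $P_1$ on $T$ is $\mathbb Cv$. Thus $d-1$ of the equations $P_1z=0$ cut out a smooth curve in $V$ near $0$. By Lemma 3.2(b) the remaining equations hold on this curve too. So the germ of $V\cap(\mathbb Ce+E_0)$ at $0$ is a curve
$$\gamma_v(\zeta)=\zeta e+g(\zeta),\qquad g(\zeta)\in E_0,\quad g(0)=0,\quad g'(0)=v_0.\tag{3.6}$$
It depends smoothly on $v$, by the implicit function theorem. For small $\zeta$, the space
$$N(\zeta)=P_1\big(T_{\gamma_v(\zeta)}V\big)$$
has dimension $d-1$. We write $T_1=N(0)=P_1T$.

## 4. Osculating disks and the three point property

Fix a minimal tripotent $e$. For $\alpha\in E_1\cap\Omega$, $\beta\in E_0\cap\Omega$ and $c\in E_0$, put
$$\sigma(\zeta)=\zeta\,\phi_\alpha\big(\phi_\beta(\zeta(e+c))\big).\tag{4.1}$$
If $|c|\le1$, then $\sigma$ is holomorphic near $\mathbb D^-$ and maps $\mathbb D$ into $\Omega$.

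Let $\mathcal G$ be the face $\phi_\alpha(\mathcal F_e)$. For $\zeta\in\mathbb T$ we have $\phi_\beta(\zeta(e+c))=\zeta e+\phi_\beta(\zeta c)$. The automorphism $\zeta R_\zeta^{-1}$ carries this point into $\mathcal F_e$, and it fixes $\alpha$. Hence
$$\sigma(\zeta)\in R_\zeta\mathcal G\qquad(\zeta\in\mathbb T,\ |c|\le1).\tag{4.2}$$

**Lemma 4.3.** *Suppose $\alpha$ is nonzero and unbalanced. There are $\kappa_1,\kappa_2>0$ with $\kappa_1^2+\kappa_2^2=1$, and a map $\pi$, holomorphic near $\Omega^-$ and taking $\Omega^-$ into the closed unit ball of $\mathbb C^2$, such that*
$$\{z\in\Omega^-:\pi(z)=(\kappa_1\zeta,\kappa_2\zeta^2)\}=R_\zeta\mathcal G\qquad(\zeta\in\mathbb T).$$

*Proof.* Write $\alpha=s_1a_1+s_2a_2$ with $s_1>s_2\ge0$, and let $c_j=(1-s_j^2)^{1/2}$.

If $s_2>0$, then $a_1,a_2$ are minimal tripotents in $E_1$ with $a_1\perp a_2$. Also $D(a_j,a_j)e\in\mathbb Ce$ and $\langle D(a_j,a_j)e,e\rangle=\langle D(e,e)a_j,a_j\rangle=1$, so $e\in E_1(a_j)$. By the quadrangle lemma [N, Chapter I], the elements $e,a_1,a_2$ and $f=\{a_1,e,a_2\}$ span a subtriple isomorphic to the $2\times2$ matrices, in which they are the matrix units $e_{11},e_{21},e_{12},e_{22}$. If $s_2=0$, we need only the first column, spanned by $e$ and $a_1$, and we take $y=0$ below.

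For matrices, if $zx=x'$, then $\phi_p(z)$ sends $(I-p^*p)^{-1/2}(x+p^*x')$ to $(I-pp^*)^{-1/2}(x'+px)$. So $\phi_\alpha(e)$ sends the vector $(1/c_1,s_2/c_2)$ to $(1/c_2,s_1/c_1)$. Put
$$t=-\frac{s_2c_1}{s_1c_2}\in(-1,0],\qquad y=tf.$$
Applying the rule again, we find that $\phi_y\phi_\alpha(e)$ has first column $(\kappa_2,\kappa_1)$, where $\kappa_2=c_1/c_2$ and $\kappa_1=s_1(1-t^2)^{1/2}$. This column has length one.

Thus $\phi_y\phi_\alpha(e)$ lies in $\mathcal F_{\tilde e}$, where $\tilde e=\kappa_2e+\kappa_1a_1$. It is not an extreme point, so it lies in no other such face. Hence $\phi_y\mathcal G=\mathcal F_{\tilde e}$.

Let $\pi=(\ell_{a_1},\ell_e)\circ\phi_y$. Every unit vector in the span of $e$ and $a_1$ is a minimal tripotent, so $\pi$ maps $\Omega^-$ into the closed ball. The equation $\pi(z)=(\kappa_1\zeta,\kappa_2\zeta^2)$ says that $\phi_y(z)\in R_\zeta\mathcal F_{\tilde e}$. Since $R_\zeta$ commutes with $\phi_y$, the lemma follows. ∎

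Choose a holomorphic map $h$ into $E/T$ that defines $V$ near $0$ and whose derivative at $0$ is the quotient map $x\mapsto[x]$. Say that $\sigma$ *osculates* $V$ if $h\circ\sigma=O(\zeta^3)$.

**Proposition 4.4.** *Suppose that $V$ has the three point property, $\alpha$ is nonzero and unbalanced, $|c|\le1$, and $\sigma$ osculates $V$.*

(a) *There are a compact set $K\subseteq V^-$ and a function $\chi$, holomorphic near $\Omega^-$ with $\chi(0)=0$, with the following properties. The origin is a nonisolated point of $K^\wedge$, and for every $z\in K$ we have $|\chi(z)|=1$ and $z\in R_{\chi(z)}\mathcal G$.*

(b) *If $|c|=1$, then $\sigma(\mathbb D)\subseteq V$.*

*Proof.* Let $\Lambda\varphi$ be the coefficient of $\zeta^2$ in $\varphi\circ\sigma$. There is a curve $\tilde\sigma$ in $V$ with $\tilde\sigma-\sigma=O(\zeta^3)$. Interpolate $\varphi$ at $\tilde\sigma(0)$ and $\tilde\sigma(\pm t)$, and let $t\to0$. We obtain $g\in H^\infty(\Omega)$ with $\|g\|_\Omega\le\|\varphi\|_V$ and $\Lambda g=\Lambda\varphi$. So $|\Lambda\varphi|\le\|\varphi\|_V$.

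With $\pi=(\pi_1,\pi_2)$ as in Lemma 4.3, put
$$\chi=\pi_1/\kappa_1,\qquad G=\frac{\pi_1^2+2\kappa_2\pi_2}{1+\kappa_2^2}.$$
The polynomial used here is the left inverse that Kosiński and Zwonek found for the disk $(\kappa_1\zeta,\kappa_2\zeta^2)$ in the ball [KZ1]. Since
$$|\pi_1|^2+2\kappa_2|\pi_2|\le1+\kappa_2^2-(|\pi_2|-\kappa_2)^2,$$
we have $|G|\le1$ on $\Omega^-$. Equality holds exactly on the sets $R_\zeta\mathcal G$, where $\chi=\zeta$ and $G=\zeta^2$. By (4.2), $\chi\circ\sigma=\zeta$ and $G\circ\sigma=\zeta^2$. Lemma 3.1, with $q=0$, now gives (a).

Let $\mu$ be the measure from that lemma. For every integer $j\le2$,
$$\int\varphi\,\bar\chi^{\,j}\,d\mu=\Lambda(\varphi\chi^{2-j})$$
is the $j$th Fourier coefficient of $\varphi\circ\sigma$. In particular $\chi$ is uniformly distributed on $\mathbb T$. Let $\tau(\zeta)\in\Omega^-$ be the conditional expectation of $z$ given $\chi=\zeta$. Then $\tau$ is the boundary function of a holomorphic map, and $\tau-\sigma=O(\zeta^3)$.

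By the Schwarz lemma, $\tau/\zeta$ maps $\mathbb D$ into $\Omega$. Applying it again, we see that $\zeta^{-1}\phi_{-\beta}\phi_{-\alpha}(\tau/\zeta)$ maps $\mathbb D$ into $\Omega^-$, with value $e+c$ at $0$. If $|c|=1$, this value is an extreme point. So the map is constant, and $\tau=\sigma$.

The points of $\sigma(\mathbb T)$ are then extreme, so $z=\sigma(\chi(z))$ for $\mu$-almost every $z$. Hence $K=\sigma(\mathbb T)$, and (b) follows. ∎

To find osculating disks we shall take $\alpha=\varepsilon a$ and $\beta=\varepsilon b$. Then
$$h\circ\sigma=\varepsilon\,\Xi_1\zeta+\Xi_2\zeta^2+O(\zeta^3).$$
By (2.3), $\Xi=(\Xi_1,\Xi_2)$ is a smooth function of $(\varepsilon,e,a,b,c)$ for small real $\varepsilon$, and
$$\Xi|_{\varepsilon=0}=\big([a+b],\,[e+c]\big).\tag{4.5}$$

## 5. The tangent spaces of $V$ along a geodesic

In this section and the next two, we assume that **either $V$ has the three point property, or $\Omega$ is a product of two balls or a Lie ball.** The following result is the key to the classification.

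**Proposition 5.1.** *Let $v\in T\setminus Z$ be a unit vector, and let $g$ be as in (3.6). Then $C_{g(\zeta)}T_1\subseteq T_1$ for small $\zeta$. In particular $C_{v_0}T_1\subseteq T_1$.*

*Proof.* We may assume $d\ge2$. We first compute Jacobi fields, in the spirit of [Le].

Let $A=(I-C_{v_0})^{-1}T_1$, a real subspace of $E_1$. Vary $v$ through ordinary unit vectors, with derivative $u$. By (2.6), $a=P_1\dot e$ satisfies $a-C_{v_0}a=P_1u$, so every $a\in A$ occurs. The variation of $\gamma_v(\zeta)$ is tangent to $V$, and its $E_1$ component is $\zeta a-C_{g(\zeta)}a$. Counting dimensions, we get
$$N(\zeta)=(I-C_{g(\zeta)/\zeta})A.\tag{5.2}$$
This holds for every ordinary unit vector at every regular point of $V$, once that point is moved to $0$.

By Lemma 2.5(c), the following four cases cover all possibilities.

*Case 1: $\Omega$ is a product of two balls.* Here $E_0\perp E_1$, so every $C_y$ is zero.

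*Case 2: $\Omega$ is a Lie ball.* Here $E_0=\mathbb Cf$, and $C_f$ is a conjugation of $E_1$. Write $g(\zeta)=\zeta\eta(\zeta)f$. Since $v\notin Z$, the function $\eta$ is not constant. By (5.2), $(I-\lambda C_f)A$ is a complex subspace for an open set of $\lambda\in\mathbb D$, hence for all $\lambda\in\mathbb D$ by real analyticity.

Taking $\lambda=0$ shows that $A$ is complex. For $\lambda\ne0$ and $a\in A$, the space $(I-\lambda C_f)A$ contains $a-\lambda C_fa$ and $i(a+\lambda C_fa)$, and hence contains $a$ and $C_fa$. So it equals $A$, and $C_fA\subseteq A$. Thus $T_1=A$ is invariant under $C_f$.

*Case 3: $T_1=\mathbb Cu$ with $u$ balanced.* We first show, using only that $u$ has rank two, that $N(\zeta)$ is constant.

Put $C=C_{v_0}$ and $x=(I-C^2)^{-1}u=B(v_0,v_0)^{-1}u$. Then $x$ has rank two, and $A=\{\lambda x+\bar\lambda Cx:\lambda\in\mathbb C\}$. Put $y=g(\zeta)/\zeta-v_0$. By (5.2), the line $N(\zeta)$ contains
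$$\lambda(u-C_yCx)-\bar\lambda\,C_yx\qquad(\lambda\in\mathbb C).$$
So it contains both $u-C_yCx$ and $C_yx$. If $y$ vanishes identically, then $N(\zeta)=\mathbb Cu$. Where $y\ne0$, the vector $C_yx$ spans $N(\zeta)$, by Lemma 2.5(b). Hence $u\in\operatorname{ran}C_y$, and so $y\in\mathbb C\,Q(u)e$. It follows that $N(\zeta)=\mathbb C\,C_{Q(u)e}x$ is constant.

Now let $p=\gamma_v(\xi)$ with $\xi$ small. The hypotheses just used are open conditions, so the conclusion also holds for $\phi_{-p}(V)$ along $\phi_{-p}\circ\gamma_v$. At points $z\in\mathbb Ce+E_0$, the derivative $B(p,p)^{1/2}B(z,p)^{-1}$ of $\phi_{-p}$ commutes with $P_1$. Therefore the line $\mathbb C\,B(\gamma_v(\zeta),p)^{-1}u$ does not depend on $\zeta$. Comparing $\zeta=0$ with $\zeta=\xi$ shows that $u$ is an eigenvector of $B(p,p)$.

On $E_1$ we have $B(p,p)=(1-|\xi|^2)(I-C_{g(\xi)}^2)$. If $g(\xi)\neq0$, then $C_{g(\xi)}u\ne0$, so $u\in\operatorname{ran}C_{g(\xi)}$. Lemma 2.5(b) now gives $C_{g(\xi)}u\in\mathbb Cu$.

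*Case 4: $V$ has the three point property, and $T_1$ contains a nonzero unbalanced vector.* Such vectors then span $T_1$. Fix one, $u_1$, and choose $u_0\in E_0$ with $u_1+u_0\in T$.

The map (4.5) vanishes at $(e,a,b,c)=(e,u_1,u_0,v_0)$, and it is a submersion there. Indeed, $E_1+E_0+T=E$. Variations of $(a,b)$ affect only the first component, and move $a+b$ through $E_1+E_0$. By (2.6), variations of $(e,c)$ move $e+c$ in every direction of $(I-C_{v_0})E_1+E_0=E_1+E_0$.

So for small $\varepsilon>0$ there are parameters $(e_\varepsilon,a_\varepsilon,b_\varepsilon,c_\varepsilon)\to(e,u_1,u_0,v_0)$ for which $\sigma$ osculates $V$. Let $P_j^\varepsilon$ be the projections belonging to $e_\varepsilon$.

The face $\mathcal G$ spans an affine space of dimension $\dim E_0$. By (2.4), this space is the graph over $E_0(e_\varepsilon)$ of affine maps into $E_2(e_\varepsilon)$ and $E_1(e_\varepsilon)$ of the form
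$$M_2(y)=e_\varepsilon+O(\varepsilon^2),\qquad M_1(y)=\varepsilon\big(a_\varepsilon-\{e_\varepsilon,a_\varepsilon,y\}\big)+O(\varepsilon^2).$$
Consider the system
$$z\in V,\qquad (I-P_0^\varepsilon)z=\zeta^2M_2(P_0^\varepsilon z)+\zeta M_1(P_0^\varepsilon z).\tag{5.3}$$
In the notation of Proposition 4.4(a), the equation holds on $K$ with $\zeta=\chi(z)$. It therefore holds on $K^\wedge$. So (5.3) has solutions $(\zeta,z)$ with $z\ne0$ arbitrarily near $(0,0)$.

Choose a linear map $L:E\to\mathbb C^d$ such that $L(I-P_0)$ is invertible on $T$, and apply $L$ to the equation in (5.3). By the implicit function theorem, the resulting $d$ equations have a unique small solution $z_\varepsilon(\zeta)\in V$, on a disk $|\zeta|<\delta$ that does not depend on $\varepsilon$. Moreover $z_\varepsilon(0)=0$, and $z_\varepsilon(\zeta)\to\gamma_v(\zeta^2)$ as $\varepsilon\to0$. By the previous paragraph, $z_\varepsilon(\zeta)$ satisfies all of (5.3) for a sequence of nonzero $\zeta$ tending to $0$. Hence it does so identically.

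Fix a small $\zeta\ne0$, and put $\Delta_\varepsilon=z_\varepsilon(\zeta)-z_\varepsilon(-\zeta)$. By (5.3), $(I-P_0^\varepsilon)\Delta_\varepsilon=O(\varepsilon)$. The maps $L(I-P_0^\varepsilon)$ are uniformly bi-Lipschitz on $V$ near $0$, so $\Delta_\varepsilon=O(\varepsilon)$. Any limit point of $\Delta_\varepsilon/(2\varepsilon\zeta)$ is tangent to $V$ at $\gamma_v(\zeta^2)$. Its $E_1$ component can be read from (5.3), and we get
$$u_1-C_{g(\zeta^2)}u_1\in N(\zeta^2).$$

The same holds with $iu_1$ in place of $u_1$. Since $C_{g(\zeta^2)}$ is conjugate linear, both $u_1$ and $C_{g(\zeta^2)}u_1$ lie in $N(\zeta^2)$. Letting $u_1$ run through a basis, we conclude that $N(\zeta^2)=T_1$ and $C_{g(\zeta^2)}T_1\subseteq T_1$. ∎

## 6. Reduction to a subtriple

We next show that the top tripotents of the tangent vectors span a subtriple that controls $V$.

**Proposition 6.1.** *There is a subtriple $F$ for which one of the following holds.*

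(I) *Every unit vector of $F$ is a minimal tripotent, $V\subseteq F+F^\perp$, and $T$ is the graph of a linear map $S:F\to F^\perp$.*

(II) *$F$ is irreducible of rank two, $V\subseteq F$, and $T$ contains vectors of rank two. Moreover $F=T\oplus(F\cap E_0(e))$ for the top tripotent $e$ of some ordinary vector.*

*If $\Omega$ is a product of two balls, then (I) holds.*

*Proof.* On a small connected open set $O\subseteq T\setminus Z$, define $\theta(v)=\|v\|e$, where $e$ is the top tripotent of $v$. Scalar multiples of a unit vector behave in the same way as that vector, so we compute at unit vectors. By (2.6),
$$d\theta(u)=P_2u+(I-C_{v_0})^{-1}P_1u.$$
This is injective on $T$. By Proposition 5.1 its range is the complex subspace $\mathbb Ce+T_1$.

After shrinking $O$, the set $M=\theta(O)$ is therefore a connected complex manifold, and
$$T_xM=\mathbb Ce+T_1=D(x,x)T\qquad(x=\theta(v)).$$
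Let $F$ be the linear span of $M$.

Fix $u\in T$. The expression $\{x,x',u\}$ modulo $T_xM$ is holomorphic in $x\in M$, antiholomorphic in $x'\in M$, and zero when $x=x'$. So it vanishes identically. Take $u$ with $\theta(u)=x'$. Since $u-x'\perp x'$, we get $\{x,x',x'\}\in T_xM$. Polarizing in $x'$ gives
$$\{x,F,F\}\subseteq T_xM\subseteq F.$$
Hence $F$ is a subtriple, and $F\cap E_1(e)=T_1$ for each $e$ that occurs.

Now fix a point $\zeta e+g(\zeta)$ on one of the curves $\gamma_v$, $v\in O$. Let $y$ be the component of $g(\zeta)$ in the Hilbert space complement $E\ominus F$. This complement is invariant under $D(F,F)$. So $y\in E_0$, and $C_ya=D(e,a)y\in E\ominus F$ for $a\in T_1$. But $C_ya=C_{g(\zeta)}a-C_{g(\zeta)-y}a$ lies in $F$, by Proposition 5.1. Thus $C_ya=0$, and Lemma 2.5(a) gives $y\perp\mathbb Ce+T_1$.

Suppose $F\cap E_0=0$. Then $F=\mathbb Ce+T_1$ is a triple of rank one and dimension $d$, and $y\in F^\perp$. This always happens in a product of two balls, since the connected set $M$ then lies in one factor.

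Suppose instead that $F\cap E_0$ contains a unit vector $f$. Then $F$ has rank two. It is irreducible, because it is spanned by a connected set of rank one vectors. So $F\cap E_{12}$ contains some $a\ne0$ with $C_fa=a$. Then $Q(a)e\in\mathbb Cf$ and $2\langle f,Q(a)e\rangle=|a|^2$. Since $y^\perp$ is a subtriple containing $e$ and $a$, it contains $f$. Hence $y\in E_0(e+f)=0$.

In both cases the curves $\gamma_v$ lie in $F+F^\perp$. Their directions fill an open subset of $\mathbb P(T)$. So a holomorphic function on $V$ that vanishes on them has no nonzero lowest order term at $0$. By Proposition 3.3, $V\subseteq F+F^\perp$.

The remaining assertions follow from $T\cap E_0=0$ and $d=1+\dim T_1$. Note that if $T$ had no vectors of rank two, then $\theta(v)=v$ and $F=T$, which is the first case. ∎

**Lemma 6.2.** *In case (I), $V$ has the form in Theorem 1.4(iii).*

*Proof.* We have $|Se|<1$ for some unit vector $e\in F$. If $\|S\|>1$, the balanced vectors $x+Sx$ with $|Sx|=|x|$ would include a real hypersurface of $T$. This is impossible, since they lie in $Z$. So $\|S\|\le1$, and $|Se|<1$ for a dense set of unit vectors $e\in F$.

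Near $0$, $V$ is the graph of a holomorphic map $\psi$ from $F$ to $F^\perp$. Fix $e$ with $|Se|<1$, and let $Y$ be the irreducible component through $0$ of $V\cap(\mathbb Ce+F^\perp)$.

The curve $Y$ has no balanced point. Such a point would give a balanced linear disk in $V\cap(\mathbb Ce+F^\perp)$, whereas the tangent line to this set at $0$ is spanned by $e+Se$. Since $Y\setminus\{0\}$ is connected, $|P_0z|<|\ell_e(z)|$ there. Thus $\ell_e:Y\to\mathbb D$ is proper, and its only zero is a simple zero at $0$. So it has degree one. Therefore $\psi(\zeta e)$ extends to $\mathbb D$, with $|\psi(\zeta e)|\le|\zeta|$.

By density, the homogeneous terms of $\psi$ are bounded by one on the unit sphere of $F$. So $\psi$ extends to $\Omega\cap F$, with $|\psi(x)|\le|x|$. Its graph is a closed submanifold of $\Omega$ that agrees with $V$ near $0$. By Proposition 3.3 it equals $V$. ∎

## 7. Which domains have only retracts as extension sets?

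It remains to exclude case (II). Assume it holds. Our hypotheses pass to $\Omega\cap F$, so we may replace $E$ by $F$. Thus $E$ is irreducible, $T$ contains vectors of rank two, and $E=T\oplus E_0(e)$ for some minimal $e$.

Observe that **$T$ is not a subtriple.** Otherwise $v_0\in T\cap E_0=0$ for every ordinary unit vector $v=e+v_0$, and by density $T$ would have no vectors of rank two.

We first treat the Lie balls. The argument is modeled on the classical fact that a surface with infinitely many circles through each point is a sphere or a plane.

**Lemma 7.1.** *The domain $\Omega$ is not a Lie ball.*

*Proof.* Suppose it is. Then $E=\mathbb C^n$, with $x\cdot y=\sum x_jy_j$ and
$$Q(x)y=2(x\cdot\bar y)x-(x\cdot x)\bar y,\qquad x^{-w}=\frac{x+(x\cdot x)\bar w}{1+2\,x\cdot\bar w+(x\cdot x)(\bar w\cdot\bar w)}.$$
Nonzero real vectors are balanced, subspaces closed under conjugation are subtriples, and automorphisms are conformal for the bilinear form.

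Here $T=\{z:\nu\cdot z=0\}$ is a hyperplane, and $T\ne\bar T$. Intersect $V$ with a three dimensional subspace that is closed under conjugation and contains $\nu$. We obtain a surface $W\subseteq\mathbb C^3$, smooth at $0$, whose tangent plane $T'$ is not real. After moving the base point slightly, we may assume that $\nu\cdot\nu\ne0$, unless the normal to $W$ is null at every point near $0$. Write $W$ near $0$ as $\nu\cdot z=q(z)+O(|z|^3)$, where $q$ is a quadratic form on $T'$.

For $p\in W$ near $0$, the tangent plane of $\phi_{-p}(W)$ at $0$ contains a unique real line. It is spanned by a vector $\xi(p)$ that is real analytic in $p$. By Lemma 3.2(a), $\phi_p(\zeta\xi(p))\in W$ for small $\zeta$.

Polarize this identity, replacing $\bar p$ by $\bar w$ with $w\in W$, and then set $p=0$. By (2.3), we obtain vectors $\xi_w\in T'$, antiholomorphic in $w$ and with $\xi_0$ real and nonzero, such that the curves
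$$\Gamma_w:\ \zeta\mapsto(\zeta\xi_w)^{-w}$$
lie in $W$. The formula for $x^{-w}$ shows that $\Gamma_w$ lies in a plane through $0$, and that $\nu\cdot z=(\nu\cdot\bar w)(z\cdot z)$ on $\Gamma_w$. In particular, the rational function $\rho(\xi)=q(\xi)/(\xi\cdot\xi)$ on $\mathbb P(T')$ satisfies
$$\rho(\xi_w)=\nu\cdot\bar w.$$
The right side is not constant, because $T'$ is not real. So $\rho$ is not constant, and the directions $\xi_w$ fill an open subset of $\mathbb P(T')$.

If the normal to $W$ were always null, differentiating this condition would put $\nu\in T'$ in the kernel of $q$. As $\nu$ is also in the kernel of the form $\xi\cdot\xi$ on $T'$, the function $\rho$ would be constant. Hence $\nu\cdot\nu\ne0$. So $\rho$ has a simple pole at a null direction $\xi^*$, and $q(\xi^*)\ne0$.

On the blow-up of $W$ at $0$, the meromorphic function $(\nu\cdot z)/(z\cdot z)$ restricts to $\rho$ on the exceptional curve $\mathbb P(T')$. Remove from this curve the critical points of $\rho$ and the common zeros of $q(\xi)$ and $\xi\cdot\xi$. What remains is connected and contains $\xi^*$. Through each of its points passes a transversal level curve, and these curves vary holomorphically.

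For an open set of directions, the image of the level curve in $W$ is some $\Gamma_w$, and so lies in a plane through $0$. By analytic continuation, the same is true at $\xi^*$. That curve also lies in the cone $z\cdot z=0$, so it is a straight line. This forces $q(\xi^*)=0$, a contradiction. ∎

Irreducible subtriples of rank two in a Lie ball triple are again of that type, as their spaces $E_0$ are one dimensional. So we may now assume that $V$ has the three point property. Also $\dim E_1\ge2$, since $\dim E_1=1$ occurs only for $L_3$.

Let $\mathcal C$ be the set of minimal tripotents $e$ with $E=T\oplus E_0(e)$. The rank one vectors form a connected complex manifold, whose tangent space at $e$ is $E\ominus E_0(e)$. So the condition $T\cap E_0(e)\ne0$ defines a proper complex analytic subset of it, and $\mathcal C$ is connected.

For $e\in\mathcal C$, let $y(e)$ be the unique vector in $E_0(e)$ with $e+y(e)\in T$. It is real analytic and semialgebraic in $e$. If $e$ is the top tripotent of an ordinary vector, then $|y(e)|<1$.

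**Lemma 7.2.** *There is an $e\in\mathcal C$ with $|y(e)|>1$.*

*Proof.* The ordinary vectors $v=\lambda_1e+\lambda_2f$ of rank two are dense in $T$. It suffices to find one with $f\in\mathcal C$, for then $|y(f)|=\lambda_1/\lambda_2$.

Put $\delta=\lambda_1^2-\lambda_2^2$. Then $\delta^2=2\langle Q(v)v,v\rangle-|v|^4$ is a polynomial in $v$ and $\bar v$. The vectors
$$x_\pm=Q(v)v-\tfrac12(|v|^2\mp\delta)v$$
are $\delta\lambda_1e$ and $-\delta\lambda_2f$. The determinants of the compressions of $D(x_\pm,x_\pm)$ to $T$ have the form $\mathsf p\pm\mathsf q\delta$, with polynomials $\mathsf p,\mathsf q$ in $v,\bar v$. They are nonzero exactly when $e\in\mathcal C$ and $f\in\mathcal C$, respectively.

Suppose that $f$ is never in $\mathcal C$. Then $\delta=\mathsf p/\mathsf q$ is rational. Its square is a polynomial, so $\delta$ is a polynomial. By homogeneity it is a Hermitian form. Hence $\|v\|^2=\frac12(|v|^2+\delta)$ is a Hermitian form on $T$.

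Take an ordinary vector $v=e+\kappa f$ with $0<\kappa<1$. Since $P_1T=E_1$, there is $u=u_1+u_0\in T$ with $u_0\in E_0$ and $C_fu_1=u_1\ne0$. By (2.6), $\frac d{dt}\|v+tu\|=\operatorname{Re}\langle u,e_t\rangle$, where $e_t$ is the top tripotent of $v+tu$. This vanishes at $t=0$, and the second derivative there is
$$\operatorname{Re}\langle u_1,(I-\kappa C_f)^{-1}u_1\rangle=\frac{|u_1|^2}{1-\kappa}.$$
For $iu$ in place of $u$ we get $|u_1|^2/(1+\kappa)$. For a Hermitian norm these two numbers would be equal. ∎

Let $\Sigma$ be the intersection of the closures in $\mathcal C$ of $\{|y|<1\}$ and $\{|y|>1\}$. These closures cover $\mathcal C$, because $\{|y|=1\}$ is nowhere dense. So $\Sigma$ separates $\mathcal C$. Being semialgebraic, it has real codimension one. It is also invariant under multiplication by $\mathbb T$. For $e\in\Sigma$, the vector $s=e+y(e)\in T$ is a maximal tripotent.

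**Lemma 7.3.** *For $e\in\Sigma$ and $s=e+y(e)$, we have $Q(s)T\subseteq T$.*

*Proof.* By Lemma 2.5(c), $T$ is spanned by $s$ and the vectors $u=u_1+u_0\in T$ with $u_0\in E_0$ and $u_1\in E_1$ nonzero and unbalanced. Since $Q(s)s=s$, it suffices to consider such a $u$.

For $e'$ near $e$, put $a=P_1(e')u$. The map (4.5) is an affine isomorphism in the variables $(b,c)$. So the equation $\Xi=0$ has a solution $b(\varepsilon,e')$, $c(\varepsilon,e')$ that is continuous near $(0,e)$, with $b(0,e)=u_0$ and $c(0,e')=y(e')$.

Every neighborhood of $e$ contains points with $|y|<1$ and points with $|y|>1$. By the intermediate value theorem there are $\varepsilon_n\downarrow0$ and $e_n\to e$ with $|c(\varepsilon_n,e_n)|=1$. By Proposition 4.4(b), the corresponding disks $\sigma_n$ lie in $V$. By (2.4),
$$\sigma_n(\zeta)=\zeta^2s_n+\varepsilon_n\zeta\big(w_n-\zeta^2Q(s_n)w_n\big)+O(\varepsilon_n^2),$$
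where $s_n\to s$ and $w_n\to u$.

Divide $\sigma_n(\zeta)-\sigma_n(-\zeta)$ by $2\varepsilon_n\zeta$, and let $n\to\infty$. For small $\zeta\neq0$, we find that $u-\zeta^2Q(s)u$ is tangent to $V$ at $\zeta^2s$. The same holds for $iu$. Since $Q(s)$ is conjugate linear, $Q(s)u$ is tangent to $V$ at $\zeta^2s$. Now let $\zeta\to0$. ∎

**Lemma 7.4.** *Case (II) does not occur.*

*Proof.* We show that $T$ is a subtriple. Let $e$ be a point near which $\Sigma$ is a smooth hypersurface. Its tangent space at $e$ is $i\mathbb Re+H$, where $H$ is a real hyperplane in $E_1$. Put $f=y(e)$ and $s=e+f$. Since $Q(s)^2=P_2(s)$, Lemma 7.3 gives
$$T=J\oplus U,\qquad J=T\cap E_2(s),\quad U=T\cap E_1(s),\quad Q(s)J=J.$$

Consider the complex subspace $X=\{w\in T:\{w,T,s\}\subseteq T\}$. It contains $s$. Differentiating Lemma 7.3 along $\Sigma$ shows that it also contains every derivative $\dot s$. By (2.6), $P_1X\supseteq(I-C_f)H$.

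Let $\lambda$ be a complex linear functional on $E_1$ that annihilates $P_1X$. Then $\lambda\circ(I-C_f)$ has real rank at most one. On $E_{10}$ this map is $\lambda$, which is complex linear, so $\lambda$ vanishes on $E_{10}$. Hence $P_1X\supseteq E_{10}\supseteq P_1U$. The kernel of $P_1$ on $T$ is $\mathbb Cs$, so $U\subseteq X$. That is,
$$\{s,T,U\}\subseteq T.$$

By (2.2) it follows that $\{J,s,U\}\subseteq T$. With the product $\frac12\{x,s,x'\}$, the space $E_2(s)$ is a Jordan algebra of rank two with unit $s$. So the square of any $x$ lies in $\mathbb Cx+\mathbb Cs$, and therefore $\{J,s,J\}\subseteq J$. By the Peirce rules, $\{U,s,U\}=0$ and $\{s,U,J\}=0$. Using (2.2) once more, we conclude that $D(u,s)$ and $D(s,u)$ preserve $T$ for every $u\in T$.

Finally, for $u,u'\in T$, (2.1) gives
$$D(\{u,s,s\},u')=[D(u,s),D(s,u')]+D(s,\{s,u,u'\}).$$
The right side preserves $T$, and $D(s,s)$ maps $T$ onto $T$. So $T$ is a subtriple, which is the desired contradiction. ∎

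*Proof of Theorems 1.4 and 1.5(a).* Assume (i). We argue as in [AM, Lemma 5.2]. If $q\in\Omega\setminus V$, choose a polynomial $p$ with $|p(q)|>\|p\|_V$, and let $g$ be a norm preserving extension of $p|_V$. Then $p-g$ vanishes on $V$ but not at $q$. So $V$ is a common zero set of holomorphic functions, and (ii) holds.

Assume (ii), with two points in place of three in the situation of Theorem 1.5(a). If $V$ is flat at every regular point, Lemma 3.4 gives (iii). Otherwise Proposition 6.1 and Lemmas 6.2 and 7.4 give (iii).

Assume (iii), and let $\Pi$ be the Hilbert space projection onto $F$. Given $z$ with $\Pi z\neq0$, let $c\in F$ be the sum of the spectral tripotents of $\Pi z$ that belong to its largest singular value. Then
$$\|\Pi z\|\,|c|^2=\langle \Pi z,c\rangle=\langle z,c\rangle\le\|z\|\,|c|^2.$$
So $\Pi$ maps $\Omega$ into $\Omega$, and $z\mapsto\Pi z+\psi(\Pi z)$ is a retraction onto $V$. This proves (iv), and (iv) implies (i). ∎

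*Proof of Theorem 1.3.* Rank two is Theorem 1.4. Rank one is in [KM1]; it also follows by considering $V\times\{0\}$ in $\Omega\times\mathbb D$.

If the rank is at least three, choose minimal tripotents $e_1,e_2,e_3$ that annihilate one another. The map $z\mapsto\sum\ell_{e_j}(z)e_j$ retracts $\Omega$ onto a linear tridisk. By [KM4, Theorem 1.1], every bounded holomorphic function on $\mathcal K$ extends to this tridisk with the same norm, and hence to $\Omega$. The set $\mathcal K$ is algebraic, so it is relatively polynomially convex.

If $\mathcal K$ were a retract of $\Omega$, it would be a retract of the tridisk. By [HS] it would then be a graph over a coordinate bidisk. But $\mathcal K$ is symmetric and has no point with $x=y=\frac12$. ∎

## 8. A Carathéodory set without the extension property

We now prove Theorem 1.5(b). Each domain in question has the $2\times3$ matrices as a subtriple. Indeed, they form the space $E_1(e)$ of a minimal tripotent in the skew $5\times5$ matrices, and the latter form the corresponding space in the exceptional triple. The unit ball of a subtriple is a retract. So it suffices to treat the unit ball $\Omega$ of the $2\times3$ matrices.

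Let
$$V=\left\{\begin{pmatrix}x&t&u\\ t&y_1&y_2\end{pmatrix}\in\Omega:\ (1-y_1)u+ty_2=0\right\}.$$
This is a smooth algebraic subvariety of codimension two.

**Lemma 8.1.** *The automorphisms of $\Omega$ that preserve $V$ act transitively on $V$.*

*Proof.* Write $z=(A\,|\,b)$ with $A$ square, and put $X=(I+A)(I-A)^{-1}$ and $U=(I-A)^{-1}b$. This maps $\Omega$ biholomorphically onto the Siegel domain
$$\tfrac12(X+X^*)>UU^*.$$
The image of $V$ is given by $X=X^{\mathsf T}$ and $U_1=0$. It is Piatetski-Shapiro's nonsymmetric homogeneous domain of dimension four [PS].

Both sets are preserved by the maps
$$(X,U)\mapsto(X+2UW^*+WW^*,\,U+W),\qquad (X,U)\mapsto(kXk^{\mathsf T}+iS,\,kU),$$
where $W_1=0$, $S$ is real symmetric, and $k$ is real, invertible and lower triangular. Using first $W$, then $S$, and then $k$, we can move any point of the image of $V$ to $(I,0)$. ∎

**Lemma 8.2.** *Through each $z\in V\setminus\{0\}$ passes an analytic germ in $V$, of positive dimension, on which $\|\cdot\|$ is the modulus of a linear functional.*

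*Proof.* Suppose $z$ is unbalanced, with top tripotent $e$. The space $\mathbb Ce+E_0$ has dimension three, and $V$ is defined by two equations. So their intersection has positive dimension at $z$, and on it $\|\cdot\|=|\ell_e|$ near $z$.

Suppose $z$ is balanced, so its rows are orthogonal and have a common length $r<1$. Assume $t\ne0$, and put $|y|^2=|y_1|^2+|y_2|^2$. Orthogonality of the rows gives
$$|x|\,|1-y_1|=\big|\bar y_1-|y|^2\big|.$$
Equality of their lengths gives $|x|^2+|u|^2=|y|^2$. Multiplying the latter by $|1-y_1|^2$ and substituting, we obtain
$$0=\big|\bar y_1-|y|^2\big|^2+|t|^2|y_2|^2-|y|^2|1-y_1|^2=(r^2-1)|y_2|^2.$$
So for every balanced $z\in V$ we have $ty_2=0$, and hence $u=0$. Thus $\mathbb Cz\cap\Omega\subseteq V$, and this disk is the required germ. ∎

*Proof of Theorem 1.5(b).* Let $f:V\to\mathbb D$ be holomorphic with $f(0)=0$, and let $0<\varepsilon<1$. The function $|f(z)|/\|z\|^{1-\varepsilon}$ tends to zero at $0$, and has upper limit at most one at the boundary of $\Omega$.

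If its supremum exceeded one, it would be attained on a nonempty compact subset of $V\setminus\{0\}$. Choose a point of this set with greatest Euclidean norm. By Lemma 8.2 and the maximum principle, the set contains an analytic germ of positive dimension through that point. This is impossible. Letting $\varepsilon\to0$, we get $|f(z)|\le\|z\|$ on $V$.

So for each $z\in V$, some linear functional of norm at most one agrees with $f$ at $0$ and at $z$. By Lemma 8.1, $V$ is a Carathéodory set.

Suppose $V$ had the three point property. Then it would have the form in Theorem 1.4(iii), with $\dim F=4$. The annihilator of a nonzero $2\times 3$ matrix has dimension at most two, so $F^\perp=0$. Hence $V$ would be an automorphic image of $\Omega\cap F$. As it passes through $0$, it would be linear. But $V$ does not contain the part of $\Omega$ in its tangent space at $0$, where $u=0$ and $t,y_2$ are arbitrary. ∎
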